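\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sgnlog}{sgnlog}
\newcommand{\KK}{K\!K}
\newcommand{\UKK}{U\!K\!K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\til}[1]{\widetilde{#1}}
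\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{The critical order in unbounded $\KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study unbounded $\KK$-cycles whose commutators $[\D,a]$ are controlled, as forms, by a function $w(\D)$. For $\sigma$-unital $C^*$-algebras we show that all sublinear weights $w$ give the same group of homotopy classes, which is Kasparov's $\KK(A,B)$ when $A$ is separable. For a linear weight every cycle is null-homotopic. The transition is governed by the relative bound of $[\D,a]$ at high energy. Cycles with relative bound $0$ still compute $\KK$-theory, the index of a projection is homotopy invariant for relative bound below $1$, and this invariance fails at $1$. We also answer a question of van den Dungen and Mesland on higher order Kasparov modules.
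\end{abstract}

\section*{Introduction}

Baaj and Julg \cite{BJ83} showed that, for separable $A$, every class in Kasparov's group $\KK(A,B)$ \cite{Kas80} comes from an unbounded operator $\D$ having bounded commutators with a dense subalgebra of $A$. Van den Dungen and Mesland \cite{DM20} identified the matching equivalence relation. They defined a group $\overline{\UKK}(A,B)$ of homotopy classes of unbounded cycles for all $\sigma$-unital $A$ and $B$, and proved that it equals $\KK(A,B)$ when $A$ is separable.

Many natural operators do not have bounded commutators. For an elliptic operator of order $m>1$, the commutators grow like $|\D|^{1-1/m}$. For a twisted spectral triple \cite{CM08} they grow like $|\D|$. Allowing such growth creates more cycles, but it also creates more homotopies, and these could identify cycles that were distinct before. This leads to the following problem.

\begin{question}
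How fast may the commutators grow before the homotopy classes of unbounded cycles stop computing $\KK$-theory?
\end{question}

We call an even continuous function $w\colon\R\to(0,\infty)$ a \emph{weight} if $w(x)/x$ is non-increasing for $x>0$. A weight is \emph{subcritical} if $w(x)/x\to0$ as $x\to\infty$, and \emph{critical} otherwise. A cycle has \emph{order $w$} if $w(\D)^{-\frac12}[\D,T]w(\D)^{-\frac12}$ is bounded for sufficiently many operators $T$ (Definition \ref{defn:cycle}). The homotopy classes of these cycles form a semigroup $\overline{\UKK}_w(A,B)$, and $w=1$ gives the group of \cite{DM20}. Our first two results determine this semigroup for every weight.

\begin{main}\label{main:sub}
If $w$ is subcritical, then $\overline{\UKK}_w(A,B)\simeq\overline{\UKK}(A,B)$ for all $\sigma$-unital $A$ and $B$. If $A$ is separable, then the bounded transform induces an isomorphism
\[
\overline{\UKK}_w(A,B)\xrightarrow{\simeq}\KK(A,B).
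\]
\end{main}

\begin{main}\label{main:crit}
If $w$ is critical, then $\overline{\UKK}_w(A,B)=0$.
\end{main}

No summability condition on $w(x)/x$ is needed in Theorem \ref{main:sub}. It applies to $(1+x^2)^{\frac12}/\log(e+|x|)$, and also to weights such as $e^{-x^2}$, which force the commutators to be smoothing. Both theorems have versions in which an arbitrary dense $*$-subalgebra of $A$ is fixed.

At the critical order one can measure the size of a commutator by its \emph{essential relative bound} $\nu(T)$. This is the norm of $(1+\D^2)^{-\frac14}[\D,T](1+\D^2)^{-\frac14}$ at high energy. We call a cycle \emph{infinitesimal} if $A$ can be approximated by operators with $\nu=0$. Our third result locates the point at which information is lost.

\begin{main}\label{main:threshold}
\begin{enumerate}
\item If $A$ is separable, then the homotopy classes of infinitesimal cycles form a group isomorphic to $\KK(A,B)$, via the bounded transform.
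\item A projection with $\nu<1$ has an index in $\KK(\C,B)$, which is invariant under homotopies with $\nu<1$. On the other hand, every unital $\C$-$B$-cycle, whatever its index, can be deformed to zero through homotopies with $\nu\leq1$.
\end{enumerate}
\end{main}

The positive results all come from one estimate (Proposition \ref{prop:estimate}). For averages $f$ of the functions $\lambda^2x/(\lambda^2+x^2)$, replacing $\D$ by $f(\D)$ multiplies the order of a commutator by $f(x)/x$, with no loss in the constant. As a consequence, the straight line from $\D$ to $f(\D)$ is a homotopy of every order at once.

We now describe how this relates to earlier work. Cycles with commutators of order $|\D|^s$, $s<1$, go back to Wahl \cite{Wah07} and Hilsum \cite{Hil10}. Goffeng, Mesland and Rennie \cite{GMR19} showed that a logarithmic dampening turns them into ordinary unbounded Kasparov modules. It is asked in \cite[Remark 2.7]{DM20} whether this dampening is an operator-homotopy of higher order modules. Corollary \ref{coro:higher} shows that it is. Dampening by powers was used by Kaad \cite{Kaa20}, and it is realised by a bordism in \cite{DGM26}. General dampening functions were introduced in \cite{DM20}. The homotopies in \cite{Kaa20,DM20} have bounded commutators throughout. Our estimate combines the resolvent expansion of \cite{BJ83} with the Cauchy--Schwarz argument familiar from double operator integrals \cite{BS03}. The null-homotopy in Theorem \ref{main:crit} uses the Clifford symmetry of \cite[\S4.4]{DM20} as a mass term.

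The scope of this paper is limited. It finds the range of validity of the isomorphism of \cite{DM20}, and it relies on that isomorphism for the comparison with $\KK(A,B)$. It does not settle any of the major open problems of $\KK$-theory. Nor do we treat functions $w$ for which $w(x)/x$ oscillates.

Section \ref{sec:cycles} introduces cycles of order $w$. Section \ref{sec:damp} contains the commutator estimate, the proof of Theorem \ref{main:sub}, and the application to higher order modules. Theorems \ref{main:crit} and \ref{main:threshold} are proved in Section \ref{sec:critical}.

\subsubsection*{Notation and conventions}

The $C^*$-algebras $A$ and $B$ are $\sigma$-unital and $\Z_2$-graded, and Hilbert modules are graded and countably generated. Commutators are graded, and inner products are linear in the second variable. The adjointable operators on $E$ are denoted $\End_B^*(E)$. We refer to \cite[Ch.~9--10]{Lan95} for regular operators and their functional calculus. We write $\jp{x}:=(1+x^2)^{\frac12}$ and $F_\D:=\D\jp{\D}^{-1}$.

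\section{Cycles of general order}\label{sec:cycles}

\subsection{Commutator forms}

Let $\D$ be an odd regular self-adjoint operator on a Hilbert $B$-module $E$. We write
\[
E_\D:=\{g(\D)\xi : g\in C_c(\R),\ \xi\in E\}.
\]
For every $\varphi\in C(\R)$, this submodule is a core for $\varphi(\D)$ and is preserved by it. If $\varphi$ is real and odd, then $\varphi(\D)$ is odd \cite[Lemma 1.14]{DM20}. For such $\varphi$ and a homogeneous $T\in\End_B^*(E)$, we define the commutator as a form on $E_\D$:
\[
\la\xi,[\varphi(\D),T]\eta\ra:=\la\varphi(\D)\xi,T\eta\ra-(-1)^{\deg T}\la\xi,T\varphi(\D)\eta\ra .
\]
If $u\geq0$ is an even continuous function and $c\in\End_B^*(E)$, then the notation
\[
[\varphi(\D),T]=u(\D)^{\frac12}\,c\,u(\D)^{\frac12}
\]
means that this form equals $\la u(\D)^{\frac12}\xi,c\,u(\D)^{\frac12}\eta\ra$ for all $\xi,\eta\in E_\D$.

\begin{defn}
Let $w$ be a weight. A homogeneous $T\in\End_B^*(E)$ has \emph{order $w$} if
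\begin{equation}\label{eq:order}
[\D,T]=w(\D)^{\frac12}\,c\,w(\D)^{\frac12}
\end{equation}
for some (necessarily unique) $c\in\End_B^*(E)$. We call $T$ \emph{locally compact} if $Tg(\D)$ and $g(\D)T$ are compact for all $g\in C_0(\R)$. The span of the locally compact operators of order $w$ is denoted $\Lip_w^0(\D)$.
\end{defn}

If $v\leq Cw$, then $\Lip_v^0(\D)\subset\Lip_w^0(\D)$, as we see by multiplying $c$ on both sides by $(v/w)^{\frac12}(\D)$. Every critical weight is bounded above and below by multiples of $\jp{x}$, so there is only one critical order. The minimum of two weights is again a weight.

\begin{remark}\label{rem:domain}
Suppose that $\la\xi,[\D,T]\eta\ra=\la\xi,c\jp{\D}^s\eta\ra$ on $E_\D$, where $c$ is adjointable and $0\leq s\leq1$. Since $E_\D$ is a core, $T\eta$ lies in $\Dom\D^*=\Dom\D$ for every $\eta\in E_\D$. Since $\D$ is closed, $T$ then preserves $\Dom\D$, and $[\D,T]=c\jp{\D}^s$ holds on $\Dom\D$. Taking $s=0$, we see that $\Lip_1^0(\D)$ is the algebra $\Lip^0(\D)$ of \cite{DM20}.
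\end{remark}

The one-sided bounds used in the literature imply our symmetric condition, by the usual interpolation argument.

\begin{lem}\label{lem:interpolation}
Let $0\leq s\leq1$ and let $T$ be homogeneous. Suppose that $T$ and $T^*$ preserve $\Dom\D$, and that $[\D,T]\jp{\D}^{-s}$ and $[\D,T^*]\jp{\D}^{-s}$ extend to adjointable operators. Then $T$ has order $\jp{x}^s$.
\end{lem}
\begin{proof}
Put $\Lambda:=\jp{\D}^s$. By assumption there are adjointable $c_1,c_2$ with
\[
\la\xi,[\D,T]\eta\ra=\la\xi,c_1\Lambda\eta\ra=\la\Lambda\xi,c_2\eta\ra,\qquad\xi,\eta\in E_\D .
\]
The $B$-valued function $\Phi(z):=\la\Lambda^{-\frac12-i\bar z}\xi,[\D,T]\Lambda^{-\frac12-iz}\eta\ra$ is entire and bounded on horizontal strips. The Poisson formula for the strip $|\mathrm{Im}\,z|\leq\frac12$ gives
\[
\Phi(0)=\int_\R\frac{\Phi(\tau-\frac i2)+\Phi(\tau+\frac i2)}{2\cosh\pi\tau}\,d\tau=\la\xi,c\eta\ra,
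\qquad
c:=\int_\R\frac{\Lambda^{i\tau}(c_1+c_2)\Lambda^{-i\tau}}{2\cosh\pi\tau}\,d\tau .
\]
The last integral converges strictly, so $c$ is adjointable.
\end{proof}

\subsection{The homotopy semigroups}

\begin{defn}\label{defn:cycle}
An \emph{$A$-$B$-cycle of order $w$} is a triple $(\pi,E,\D)$, with $\D$ as above and $\pi\colon A\to\End_B^*(E)$ a graded $*$-homomorphism, such that $\pi(A)$ lies in the norm closure of $\Lip_w^0(\D)$. A \emph{homotopy of order $w$} is an $A$-$C([0,1],B)$-cycle of order $w$. Its endpoints are its localisations at $0$ and $1$, taken up to unitary equivalence. We write $\overline{\UKK}_w(A,B)$ for the set of cycles of order $w$, modulo the equivalence relation generated by homotopies of order $w$.

For a dense graded $*$-subalgebra $\A\subset A$, we define $\UKK_w(\A,B)$ in the same way, but require $\pi(\A)\subset\Lip_w^0(\D)$ for both cycles and homotopies.
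\end{defn}

Localisation commutes with the functional calculus and preserves compactness. Hence the endpoints of a homotopy of order $w$ are cycles of order $w$. The direct sum makes both sets into abelian semigroups. For $w=1$ they are $\overline{\UKK}(A,B)$ and $\UKK(\A,B)$, and we will use the following known result.

\begin{thm}[{\cite[Proposition 1.7, Theorem 2.10, Proposition 2.12]{DM20}}]\label{thm:DM}
If $(\pi,E,\D)$ is a cycle of order $1$, then $(\pi,E,F_\D)$ is a Kasparov module. If $A$ is separable, this induces an isomorphism $\overline{\UKK}(A,B)\to\KK(A,B)$. If moreover $\A$ is countably generated, it induces an isomorphism $\UKK(\A,B)\to\KK(A,B)$.
\end{thm}

Our homotopies are built from families $\{\D_t\}_{t\in Y}$ of regular self-adjoint operators on a fixed module $E$, where $Y=[0,1]$ or $Y=(0,1]$. If such a family is strongly continuous on a common core, it defines a regular self-adjoint operator $\til\D$ on the Hilbert $C([0,1],B)$-module $C_0(Y,E)$ \cite[Lemma 1.15]{DM20}.

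We also use the following two facts. A bounded continuous function $\varphi$ on $Y\times\R$ defines an adjointable operator $\varphi(t,\D)$ on $C_0(Y,E)$. If $\varphi\in C_0(Y\times\R)$ and $T$ is locally compact, then $T\varphi(t,\D)$ and $\varphi(t,\D)T$ are compact on $C_0(Y,E)$, because $\varphi$ is a uniform limit of sums of elementary tensors.

\section{Dampening by resolvents}\label{sec:damp}

\subsection{The commutator estimate}

For $\lambda\geq1$ we consider the functions
\[
r_\lambda^\pm(x):=\frac{\lambda}{x\pm i\lambda},\qquad
g_\lambda(x):=\frac\lambda2\big(r_\lambda^+(x)+r_\lambda^-(x)\big)=\frac{\lambda^2x}{\lambda^2+x^2}.
\]

\begin{defn}
A \emph{resolvent average} is a function $f=\int g_\lambda\,d\mu(\lambda)$, where $\mu$ is a nonzero positive Borel measure on $[1,\infty)$ of total mass $|\mu|\leq1$. We call $f$ \emph{proper} if $f(x)\to\infty$ as $x\to\infty$.
\end{defn}

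A resolvent average is odd and continuous. The function
\begin{equation}\label{eq:sigma}
\sigma(x):=\frac{f(x)}{x}=\int|r_\lambda^\pm(x)|^2\,d\mu(\lambda)
\end{equation}
is even and continuous on $\R$, and satisfies $|\mu|\jp{x}^{-2}\leq\sigma(x)\leq1$.

\begin{prop}\label{prop:estimate}
Let $f$ be a resolvent average, and let $T$ satisfy \eqref{eq:order}. Then there is an operator $c_f\in\End_B^*(E)$ with
\[
[f(\D),T]=(w\sigma)(\D)^{\frac12}\,c_f\,(w\sigma)(\D)^{\frac12}.
\]
For every even $\chi\in C_b(\R)$ we have $\|\chi(\D)c_f\chi(\D)\|\leq\|\chi(\D)c\chi(\D)\|$. In particular, $\|c_f\|\leq\|c\|$.
\end{prop}
\begin{proof}
Let $\eps:=(-1)^{\deg T}$, take $\xi,\eta\in E_\D$, and put $\xi_\pm:=r_\lambda^\pm(\D)^*\xi$ and $\eta_\pm:=r_\lambda^\pm(\eps\D)\eta$. Then $(\D\mp i\lambda)\xi_\pm=\lambda\xi$ and $(\eps\D\pm i\lambda)\eta_\pm=\lambda\eta$. Therefore
\begin{align*}
\la\xi_\pm,[\D,T]\eta_\pm\ra
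&=\la(\D\mp i\lambda)\xi_\pm,T\eta_\pm\ra-\la\xi_\pm,T(\eps\D\pm i\lambda)\eta_\pm\ra\\
&=\lambda\big\la\xi,\big(Tr_\lambda^\pm(\eps\D)-r_\lambda^\pm(\D)T\big)\eta\big\ra .
\end{align*}
Summing over both signs, and using that $g_\lambda$ is odd, we obtain
\begin{equation}\label{eq:resolvent}
\la\xi,[g_\lambda(\D),T]\eta\ra=-\frac12\sum_\pm\la\xi_\pm,[\D,T]\eta_\pm\ra .
\end{equation}

Set $k_\lambda^\pm:=r_\lambda^\pm\sigma^{-\frac12}$. We have $|r_\lambda^\pm(x)|\leq\lambda\jp{x}^{-1}$ and $|\partial_\lambda r_\lambda^\pm(x)|\leq\jp{x}^{-1}$. Together with the lower bound on $\sigma$, this shows that $\lambda\mapsto k_\lambda^\pm$ is a norm-continuous map into $C_b(\R)$. By \eqref{eq:sigma}, we have $\int|k_\lambda^\pm|^2d\mu=1$. For $b\in\End_B^*(E)$ we define
\[
\Psi_N(b):=-\frac12\sum_\pm\int_{[1,N]}k_\lambda^\pm(\D)\,b\,k_\lambda^\pm(\eps\D)\,d\mu(\lambda).
\]
The Cauchy--Schwarz inequality
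\[
\Big\|\int X_\lambda bY_\lambda\,d\mu\Big\|\leq\Big\|\int X_\lambda X_\lambda^*\,d\mu\Big\|^{\frac12}\,\|b\|\,\Big\|\int Y_\lambda^*Y_\lambda\,d\mu\Big\|^{\frac12}
\]
gives $\|\Psi_N(b)\|\leq\|b\|$. For $g\in C_c(\R)$ and $M>N$, it also gives
\[
\big\|(\Psi_M(b)-\Psi_N(b))g(\D)\big\|\leq\|b\|\,\|g\sigma^{-\frac12}\|_\infty\,\mu\big((N,\infty)\big)^{\frac12},
\]
and the same bound holds with $g(\D)$ on the left. Hence $\Psi_N(b)$ converges strictly to an adjointable operator $\Psi(b)$ with $\|\Psi(b)\|\leq\|b\|$.

We put $c_f:=\Psi(c)$. Substituting \eqref{eq:order} into \eqref{eq:resolvent} and integrating over $\lambda$ yields the stated formula for $[f(\D),T]$. The norm inequality follows from $\chi(\D)\Psi(c)\chi(\D)=\Psi(\chi(\D)c\chi(\D))$.
\end{proof}

\subsection{Straight-line homotopies}

Let $f$ be an odd continuous function with $0\leq f(x)\leq x$ for $x\geq0$, and with $f(x)\to\infty$ as $x\to\infty$. Every proper resolvent average is of this form. We put
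\[
f_t(x):=(1-t)x+tf(x),\qquad t\in[0,1].
\]
The operators $f_t(\D)$ are strongly continuous on the common core $E_\D$. They therefore define an odd regular self-adjoint operator $\til\D$ on $C([0,1],E)$, which we call the \emph{straight line} from $\D$ to $f(\D)$. Note that
\begin{equation}\label{eq:line}
|f(x)|\leq|f_t(x)|\leq|x|,\qquad(1-t)\jp{x}\leq\jp{f_t(x)} .
\end{equation}
By the first inequality, $(t,x)\mapsto g(f_t(x))$ lies in $C_0([0,1]\times\R)$ for $g\in C_0(\R)$, and has compact support for $g\in C_c(\R)$. Thus an operator that is locally compact for $\D$ is locally compact for $\til\D$. Moreover, the elements of the core $C([0,1],E)_{\til\D}$ take their values in $E_\D$, so identities of forms can be checked for each $t$ separately.

\begin{prop}\label{prop:line}
Let $f$ be a proper resolvent average, and let $\til\D$ be the straight line from $\D$ to $f(\D)$. Then $\Lip_w^0(\D)\subset\Lip_w^0(\til\D)$ for every weight $w$.
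\end{prop}
\begin{proof}
Let $T$ satisfy \eqref{eq:order}, and define even continuous functions $\alpha,\beta\geq0$ by
\[
\alpha(t,x)^2:=\frac{(1-t)w(x)}{w(f_t(x))},\qquad\beta(t,x)^2:=\frac{t\,w(x)\sigma(x)}{w(f_t(x))}.
\]
For $x>0$ we have $0<f_t(x)\leq x$. Since $w(x)/x$ is non-increasing, it follows that
\[
\alpha^2+\beta^2=\frac{w(x)}{x}\cdot\frac{f_t(x)}{w(f_t(x))}\leq1 .
\]
Thus $\til c:=\alpha(t,\D)\,c\,\alpha(t,\D)+\beta(t,\D)\,c_f\,\beta(t,\D)$ is adjointable on $C([0,1],E)$. By Proposition \ref{prop:estimate}, we have $[\til\D,T]=w(\til\D)^{\frac12}\,\til c\,w(\til\D)^{\frac12}$.
\end{proof}

Next we show that $f$ can be chosen to improve the order as much as we like.

\begin{prop}\label{prop:improve}
Let $v$ be a weight and let $w$ be a subcritical weight. There is a proper resolvent average $f$, depending only on $v$ and $w$, such that $\Lip_w^0(\D)\subset\Lip_v^0(f(\D))$ for every $\D$.
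\end{prop}
\begin{proof}
The functions $\theta_v(x):=x/v(x)$ and $\theta_w(x):=x/w(x)$ are non-decreasing on $(0,\infty)$, and $\theta_w$ tends to infinity. Put $C:=\theta_v(2)/\theta_w(1)$ and $h_0:=\frac14$. Inductively, let
\[
h_{k+1}:=\begin{cases}\frac32h_k&\text{if }\theta_v(12h_k)\leq C\theta_w(2^{k+1}),\\ h_k&\text{otherwise.}\end{cases}
\]
Then $\theta_v(8h_k)\leq C\theta_w(2^k)$ for all $k$, and $h_k\to\infty$. The measure $\mu:=\sum_{j\geq0}2^{-j}h_j\delta_{2^j}$ has mass at most $\frac14\sum_j(\frac34)^j=1$, and its resolvent average is
\[
f(x)=\sum_{j\geq0}h_j\,\frac{2^jx}{4^j+x^2}.
\]
For $2^k\leq x<2^{k+1}$ we find
\[
\tfrac25h_k\leq f(x)\leq\sum_{j\leq k}2^{j-k}h_k+\sum_{j>k}\big(\tfrac32\big)^{j-k}2^{k+1-j}h_k\leq8h_k .
\]
Hence $f$ is proper, and $\theta_v(f(x))\leq C\theta_w(x)$ for $x\geq1$. The last inequality says that $w\sigma\leq C\,v\circ f$ on $[1,\infty)$. By continuity and evenness, $\rho:=(w\sigma/v\circ f)^{\frac12}$ is bounded on $\R$. If $T$ satisfies \eqref{eq:order}, then Proposition \ref{prop:estimate} gives
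\[
[f(\D),T]=v(f(\D))^{\frac12}\,\rho(\D)c_f\rho(\D)\,v(f(\D))^{\frac12}
\]
on $E_\D$. Since $f$ is proper, we have $E_{f(\D)}\subset E_\D$, and local compactness is preserved.
\end{proof}

\subsection{The subcritical isomorphism}

\begin{thm}\label{thm:sub}
Let $v\leq w$ be subcritical weights. Then the inclusion of cycles induces isomorphisms
\[
\overline{\UKK}_v(A,B)\to\overline{\UKK}_w(A,B),\qquad\UKK_v(\A,B)\to\UKK_w(\A,B),
\]
where $\A\subset A$ is any dense graded $*$-subalgebra.
\end{thm}
\begin{proof}
Choose $f$ as in Proposition \ref{prop:improve}. Since Propositions \ref{prop:line} and \ref{prop:improve} are inclusions of spaces of operators, the following argument applies to both maps.

Let $(\pi,E,\D)$ have order $w$. Then $(\pi,E,f(\D))$ has order $v$, and the straight line is a homotopy of order $w$ between the two. This proves surjectivity.

Now let $\D_0$ and $\D_1$ be cycles of order $v$ which are joined by a chain of homotopies of order $w$. We apply $f$ to each homotopy in the chain. The functional calculus commutes with localisation and with unitary equivalence, so we obtain a chain of homotopies of order $v$ from $f(\D_0)$ to $f(\D_1)$. By Proposition \ref{prop:line} for the weight $v$, each $\D_j$ is joined to $f(\D_j)$ by a homotopy of order $v$. This proves injectivity.
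\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sub}]
Apply Theorem \ref{thm:sub} to the pairs $\min(1,w)\leq w$ and $\min(1,w)\leq1$. The resulting isomorphism $\overline{\UKK}_w(A,B)\to\overline{\UKK}(A,B)$ sends the class of $\D$ to the class of $f(\D)$, for a proper resolvent average $f$.

We have $F_\D-F_{f(\D)}=g(\D)$ with $g\in C_0(\R)$, so this difference becomes compact after multiplication by elements of $\pi(A)$. By Theorem \ref{thm:DM}, $F_{f(\D)}$ defines a Kasparov module. Hence so does $F_\D$, with the same class. The statement for separable $A$ now follows from Theorem \ref{thm:DM}.
\end{proof}

\subsection{Higher order modules}

Let $0<s<1$. A \emph{higher order module of exponent $s$} over $\A$ is a triple $(\pi,E,\D)$ such that each homogeneous $a\in\A$ is locally compact and preserves $\Dom\D$, and $[\D,a]\jp{\D}^{-s}$ extends to an adjointable operator. By \cite[Theorem 1.37]{GMR19}, the function $\sgnlog(x):=\sgn(x)\log(1+|x|)$ turns such a module into an ordinary one, that is, $\pi(\A)\subset\Lip^0(\sgnlog(\D))$.

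\begin{coro}\label{coro:higher}
Let $(\pi,E,\D)$ be a higher order module of exponent $s$. Then the straight line from $\D$ to $\sgnlog(\D)$ is an operator-homotopy of higher order modules of exponent $s$. Moreover, the homotopy classes of higher order modules over $\A$, with either fixed or variable exponent, form a semigroup isomorphic to $\UKK(\A,B)$.
\end{coro}
\begin{proof}
By Lemma \ref{lem:interpolation}, $\pi(\A)\subset\Lip_w^0(\D)$ for $w=\jp{x}^s$. Let $f$ be either $\sgnlog$ or the function from Proposition \ref{prop:improve} for this $w$ and $v=1$. In both cases $[f(\D),a]$ is adjointable for $a\in\A$. By \eqref{eq:line}, the continuous function $\alpha(t,x):=(1-t)\jp{x}^s\jp{f_t(x)}^{-s}$ is bounded by $1$. Therefore
\[
\til c:=\big([\D,a]\jp{\D}^{-s}\big)\,\alpha(t,\D)+t\,[f(\D),a]\,\jp{\til\D}^{-s}
\]
is adjointable on $C([0,1],E)$. On the core of $\til\D$ we have $\la\xi,[\til\D,a]\eta\ra=\la\xi,\til c\,\jp{\til\D}^s\eta\ra$. By Remark \ref{rem:domain}, the straight line is a higher order module of exponent $s$.

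This proves the first statement, and shows that every higher order module is homotopic to an ordinary one. Injectivity follows as in Theorem \ref{thm:sub}, using the second choice of $f$. Here we note that a finite chain of homotopies has a common exponent.
\end{proof}

\section{The critical order}\label{sec:critical}

Throughout this section the weight is $w(x)=\jp{x}$.

\subsection{Adding a mass term}

\begin{thm}\label{thm:crit}
Every cycle of order $\jp{x}$ represents zero in $\overline{\UKK}_w(A,B)$. The same holds in $\UKK_w(\A,B)$.
\end{thm}
\begin{proof}
Given $(\pi,E,\D)$, let $E^\op$ denote $E$ with the opposite grading. On $\widehat E:=E\oplus E^\op$ we consider
\[
\widehat\D:=\begin{pmatrix}\D&0\\0&-\D\end{pmatrix},\qquad
\gamma:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\widehat T:=\begin{pmatrix}T&0\\0&0\end{pmatrix}\quad\text{for }T\in\End_B^*(E).
\]
The module $C([0,1],E)\oplus C_0((0,1],E^\op)$, with the constant operator $\widehat\D$ and the representation $\pi\oplus0$, is a homotopy between $(\pi,E,\D)$ and $(\pi\oplus0,\widehat E,\widehat\D)$. It remains to deform the latter cycle to zero.

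Put $m(t):=(1-t)/t$. The odd operators $\widehat\D+m(t)\gamma$ define a regular self-adjoint operator $\til\D$ on $C_0((0,1],\widehat E)$. Its localisation at $1$ is $\widehat\D$, and the localisation of the module at $0$ is zero. Since $\gamma$ anticommutes with $\widehat\D$, we have
\[
\jp{\til\D}=\kappa(t,\widehat\D),\qquad\kappa(t,x):=\big(1+x^2+m(t)^2\big)^{\frac12}.
\]
Let $T$ be locally compact and satisfy \eqref{eq:order}. Since $\kappa^{-1}\in C_0((0,1]\times\R)$, the operator $\widehat T$ is locally compact for $\til\D$. The continuous functions $\alpha:=(\jp{x}/\kappa)^{\frac12}$ and $\beta:=(m/\kappa)^{\frac12}$ are bounded by $1$. We therefore have $[\til\D,\widehat T]=\jp{\til\D}^{\frac12}\,\til c\,\jp{\til\D}^{\frac12}$ with the adjointable operator
\begin{equation}\label{eq:mass}
\til c:=\alpha(t,\widehat\D)\,\widehat c\,\alpha(t,\widehat\D)+\beta(t,\widehat\D)\,[\gamma,\widehat T]\,\beta(t,\widehat\D).
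\end{equation}
Thus $T\mapsto\widehat T$ maps $\Lip_w^0(\D)$ into $\Lip_w^0(\til\D)$, and $\til\D$ is the required homotopy.
\end{proof}

This proves Theorem \ref{main:crit}.

\begin{remark}
Suppose that $\A$ preserves $\Dom\D$ and that the twisted commutators $\D a-\vartheta(a)\D$ are adjointable, for an automorphism $\vartheta$ of $\A$. Then the elements of $\A$ have critical order, by Lemma \ref{lem:interpolation}. So a useful homotopy relation for twisted cycles must retain more than the order of the commutators.
\end{remark}

\subsection{The essential relative bound}

By a \emph{cut-off} we mean an even continuous function $\chi\colon\R\to[0,1]$ which equals $1$ outside a compact set.

\begin{defn}
If $[\D,T]=\jp{\D}^{\frac12}c\jp{\D}^{\frac12}$, then the \emph{essential relative bound} of $T$ is
\[
\nu(T):=\inf\big\{\|\chi(\D)c\chi(\D)\| : \chi\text{ is a cut-off}\big\}.
\]
A cycle $(\pi,E,\D)$ is \emph{infinitesimal} if $\pi(A)$ lies in the closed span of the homogeneous locally compact operators $T$ of order $\jp{x}$ with $\nu(T)=0$.
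\end{defn}

Every cycle of subcritical order is infinitesimal. Direct sums and localisations of infinitesimal cycles are infinitesimal.

For $R\geq1$ we consider the function
\[
\varphi_R(x):=\frac2\pi\arctan\frac xR=\frac2\pi\int_R^\infty g_\lambda(x)\,\frac{d\lambda}{\lambda^2},
\]
which is a resolvent average of mass $2/(\pi R)$.

\begin{prop}\label{prop:essential}
If $T$ has order $\jp{x}$, then $\limsup_{R\to\infty}\|[\varphi_R(\D),T]\|\leq\nu(T)$. If $T$ is also locally compact, then the norm of $[F_\D,T]$ modulo compact operators is at most $\nu(T)$.
\end{prop}
\begin{proof}
Put $\psi_R(x):=\jp{x}\varphi_R(x)/x$. Then $\psi_R\leq1+R^{-1}$, and $\psi_R\to0$ uniformly on compact sets. By Proposition \ref{prop:estimate} we have $[\varphi_R(\D),T]=\psi_R(\D)^{\frac12}c_R\psi_R(\D)^{\frac12}$, where $\|c_R\|\leq\|c\|$. For a cut-off $\chi=\chi(\D)$, we decompose
\[
c_R=\chi c_R\chi+(1-\chi)c_R+\chi c_R(1-\chi).
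\]
Proposition \ref{prop:estimate} also gives $\|\chi c_R\chi\|\leq\|\chi c\chi\|$, and hence
\[
\|[\varphi_R(\D),T]\|\leq(1+R^{-1})\|\chi c\chi\|+2(1+R^{-1})^{\frac12}\,\|c\|\,\big\|(1-\chi)\psi_R^{\frac12}\big\|_\infty .
\]
The last term tends to $0$, which proves the first statement. The second follows because $F_\D-\varphi_R(\D)$ is a $C_0$-function of $\D$.
\end{proof}

\subsection{Infinitesimal cycles}

\begin{lem}\label{lem:infinitesimal}
Suppose $A$ is separable, and let $(\pi,E,\D)$ be an infinitesimal cycle. There is a proper resolvent average $f$ such that $(\pi,E,f(\D))$ has order $1$ and the straight line from $\D$ to $f(\D)$ is infinitesimal.
\end{lem}
\begin{proof}
Choose homogeneous locally compact operators $T_1,T_2,\ldots$ with $\nu(T_i)=0$, whose closed span contains $\pi(A)$. By Proposition \ref{prop:essential}, there are $R_n\geq2^n$ such that
\[
\|[\varphi_{R_n}(\D),T_i]\|\leq2^{-n}\qquad\text{for all }i\leq n .
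\]
Then $f:=\sum_{n\geq1}\varphi_{R_n}$ is a resolvent average. It is proper, since each summand tends to $1$. For $T=T_i$, the form $[f(\D),T]$ is given by the norm-convergent series $b:=\sum_n[\varphi_{R_n}(\D),T]$. Hence $(\pi,E,f(\D))$ has order $1$.

Put $\alpha(t,x):=\big((1-t)\jp{x}/\jp{f_t(x)}\big)^{\frac12}$, which is at most $1$ by \eqref{eq:line}. For the straight line we have $[\til\D,T]=\jp{\til\D}^{\frac12}\,\til c\,\jp{\til\D}^{\frac12}$, where
\[
\til c:=\alpha(t,\D)\,c\,\alpha(t,\D)+t\,\jp{\til\D}^{-\frac12}\,b\,\jp{\til\D}^{-\frac12}.
\]
Let $\chi$ be a cut-off. Choose $R$ so large that $\chi=1$ outside $[-R,R]$, and let $\chi'$ be a cut-off vanishing on $[-R,R]$. Since $|f_t(x)|\leq|x|$, we have $\chi'(\til\D)=\chi'(\til\D)\chi(\D)$. Therefore
\[
\|\chi'(\til\D)\,\til c\,\chi'(\til\D)\|\leq\|\chi(\D)c\chi(\D)\|+R^{-1}\|b\| .
\]
The right-hand side can be made arbitrarily small, so $\nu(T)=0$ with respect to $\til\D$.
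\end{proof}

\begin{proof}[Proof of Theorem \ref{main:threshold}(1)]
Consider the map from $\overline{\UKK}(A,B)$ to the set of infinitesimal cycles modulo infinitesimal homotopies. It is surjective by Lemma \ref{lem:infinitesimal}.

Suppose that two cycles of order $1$ are joined by a chain of infinitesimal homotopies. We apply Lemma \ref{lem:infinitesimal} to the direct sum of these homotopies, and obtain a single function $f$ which turns each of them into a homotopy of order $1$. By Proposition \ref{prop:line}, the two given cycles are homotopic, in order $1$, to their images under $f$. So the map is also injective.

As in the proof of Theorem \ref{main:sub}, the operators $F_\D$ and $F_{f(\D)}$ define the same class in $\KK(A,B)$. The result now follows from Theorem \ref{thm:DM}.
\end{proof}

\subsection{The threshold for the index}

\begin{proof}[Proof of Theorem \ref{main:threshold}(2)]
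Let $p\in\Lip_w^0(\D)$ be an even projection with $\nu(p)<1$. On the module $pE$ we have
\[
(pF_\D p)^2=p-p(1-F_\D^2)p-pF_\D(1-p)F_\D p .
\]
The second term on the right is compact. Since $(1-p)F_\D p=(1-p)[F_\D,p]p$, Proposition \ref{prop:essential} shows that the third term has norm at most $\nu(p)^2<1$ modulo compact operators. Thus the odd self-adjoint operator $pF_\D p$ is invertible modulo compact operators, and it has an index in $\KK(\C,B)$.

The same argument applies to a homotopy with $\nu<1$. It gives an index in $\KK(\C,C([0,1],B))$, whose evaluations at $0$ and $1$ are the indices of the endpoints. Hence these two indices agree.

Finally, let $(\pi,E,\D)$ be a $\C$-$B$-cycle with $\pi(1)=1$. For $T=1$ we have $c=0$, so the first homotopy in the proof of Theorem \ref{thm:crit} has $\nu=0$. For the second homotopy, we have $\|[\gamma,\widehat 1\,]\|\leq1$, so \eqref{eq:mass} gives $\|\til c\|\leq1$. Thus the cycle is deformed to zero through homotopies with $\nu\leq1$.
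\end{proof}

\begin{remark}
The cycle $E=B=\C$, $\D=0$ has index $1$. It follows that neither the threshold $1$ in Theorem \ref{main:threshold}(2) nor the constant in Proposition \ref{prop:essential} can be improved.
\end{remark}

\begin{thebibliography}{DGM26}
\setlength{\itemsep}{0pt}

\bibitem[BJ83]{BJ83}
S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C.~R.~Acad.\ Sci.\ Paris S\'er.~I Math.\ \textbf{296} (1983), 875--878.

\bibitem[BS03]{BS03}
M.~Sh.~Birman and M.~Solomyak, \emph{Double operator integrals in a Hilbert space}, Integral Equations Operator Theory \textbf{47} (2003), 131--168.

\bibitem[CM08]{CM08}
A.~Connes and H.~Moscovici, \emph{Type III and spectral triples}, in: Traces in number theory, geometry and quantum fields, Vieweg, 2008, 57--71.

\bibitem[DGM26]{DGM26}
R.~J.~Deeley, M.~Goffeng and B.~Mesland, \emph{Bordisms and unbounded $KK$-theory}, arXiv:2603.26450.

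\bibitem[DM20]{DM20}
K.~van den Dungen and B.~Mesland, \emph{Homotopy equivalence in unbounded $KK$-theory}, Ann.\ K-Theory \textbf{5} (2020), 501--537. Numbering as in arXiv:1907.04049.

\bibitem[GMR19]{GMR19}
M.~Goffeng, B.~Mesland and A.~Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

\bibitem[Hil10]{Hil10}
M.~Hilsum, \emph{Bordism invariance in $KK$-theory}, Math.\ Scand.\ \textbf{107} (2010), 73--89.

\bibitem[Kaa20]{Kaa20}
J.~Kaad, \emph{On the unbounded picture of $KK$-theory}, SIGMA \textbf{16} (2020), 082.

\bibitem[Kas80]{Kas80}
G.~G.~Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{44} (1980), 571--636.

\bibitem[Lan95]{Lan95}
E.~C.~Lance, \emph{Hilbert $C^*$-modules}, London Math.\ Soc.\ Lecture Note Ser.\ 210, Cambridge University Press, 1995.

\bibitem[Wah07]{Wah07}
C.~Wahl, \emph{On the noncommutative spectral flow}, J.~Ramanujan Math.\ Soc.\ \textbf{22} (2007), 135--187.

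\end{thebibliography}

\end{document}
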